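\documentclass[12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\BZ{\mathbb Z}
\def\BC{\mathbb C}
\def\calT{\mathcal T}
\def\calE{\mathcal E}
\def\ti{\widetilde}
\def\CS{\mathrm{CS}}
\def\diag{\mathrm{diag}}
\def\bA{\mathbf A}
\def\bB{\mathbf B}
\def\bC{\mathbf C}
\def\bG{\mathbf G}
\def\bR{\mathbf R}
\def\bX{\mathbf X}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}
\title[Twisted Neumann--Zagier matrices and Cramer's rule]
{Twisted Neumann--Zagier matrices and Cramer's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garoufalidis and Yoon attached twisted Neumann--Zagier matrices to an ideal
triangulation, proved a symplectic identity for them, and built from them a
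twisted 1-loop invariant, which is unchanged by 2--3 moves and determines the
1-loop invariants of cyclic covers. We give short proofs of these results. In
particular, invariance under 2--3 moves comes down to Cramer's rule for three
vectors in the plane. As a complement, we adapt an argument of Ming and Wu to show
that the twisted 1-loop invariant equals the adjoint twisted Alexander polynomial.
\end{abstract}

\maketitle

{\footnotesize
\tableofcontents
}

\section{Introduction}

\subsection{Motivation}

The gluing equations of an ideal triangulation are recorded by two integer
matrices, whose symplectic property was found by Neumann and Zagier~\cite{NZ}.
Dimofte and Garoufalidis~\cite{DG} defined their 1-loop invariant in terms of these
matrices. By passing to an infinite cyclic cover, Garoufalidis and Yoon~\cite{GY}
obtained matrices of Laurent polynomials and a polynomial version of the invariant.
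They proved that the symplectic property persists, that the polynomial is invariant
under 2--3 Pachner moves, and that it governs the finite cyclic covers.

The purpose of this note is to prove these results with almost no computation. We
read a column of the twisted matrices as a linear combination of the edges of one
tetrahedron. The five tetrahedra of a 2--3 move then satisfy one vector-valued
linear relation, and the invariance follows from it at once. The proofs, in
Sections~\ref{sec.NZ} and~\ref{sec.loop}, use only linear algebra and the
definitions, which we now recall.

\subsection{The twisted Neumann--Zagier matrices}

Let $M$ be an oriented one-cusped hyperbolic 3-manifold and
$\alpha:\pi_1(M)\to\BZ$ a homomorphism. As in~\cite{GY}, we fix simple closed
peripheral curves $\mu$ and $\lambda$ with $\alpha(\mu)=1$ and $\alpha(\lambda)=0$,
the latter nontrivial. Let $\calT$ be an ideal triangulation of $M$ with edges
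$e_1,\dots,e_N$ and tetrahedra $\Delta_1,\dots,\Delta_N$. Label the vertices of each
tetrahedron $0,1,2,3$ \emph{positively}, that is, in agreement with the
orientation. The pairs of edges $\{01,23\}$, $\{02,13\}$, $\{03,12\}$ carry the
parameters
\[
z,\qquad z'=1/(1-z),\qquad z''=1-1/z .
\]
An even relabeling permutes the three pairs cyclically. A superscript $\square$
stands for zero, one or two primes.

Write $\ti\calT$ and $\calT^{(n)}$ for the lifts of $\calT$ to the covers given by
$\ker\alpha$ and $\alpha^{-1}(n\BZ)$, and choose lifts $\ti e_i$, $\ti\Delta_j$ in
$\ti\calT$. Let $(\bG^\square_k)_{ij}$ count the occurrences of $\ti e_i$ as an edge
of $\mu^k\ti\Delta_j$ with parameter $z_j^\square$, and put
\[
\bG^\square(t)=\sum_{k\in\BZ}\bG_k^\square\,t^k,\qquad
\bA(t)=\bG(t)-\bG'(t),\qquad \bB(t)=\bG''(t)-\bG'(t).
\]
The untwisted matrices are the values at $t=1$.

\begin{theorem}[{\cite[Thms.~1.1 and~1.2]{GY}}]\label{thm.NZ}
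\textup{(a)} We have $\bA(t)\bB(1/t)^T=\bB(t)\bA(1/t)^T$.

\textup{(b)} For $\bX=\bG^\square,\bA$ or $\bB$, the untwisted matrix of
$\calT^{(n)}$ is block circulant. Its $(a,b)$ block is the sum of the coefficients
$\bX_r$ of $\bX(t)$ with $r\equiv b-a \pmod n$.
\end{theorem}

The proof of (a) in~\cite{GY} follows Choi~\cite{Choi} and cancels the terms of a
sesquilinear form in pairs. We use a telescoping sum around one edge. This is the
classical cancellation behind the untwisted identity~\cite{NZ,Neu}, carried out in
$\ti\calT$.

\subsection{The twisted 1-loop invariant}

Suppose now that $\calT$ \emph{supports the geometric representation}
$\rho:\pi_1(M)\to\mathrm{PSL}_2(\BC)$. This means that the two ends of every edge
of the universal cover develop to distinct points of $\BC P^1$. The shape $z_j$ is
then defined by moving the vertices $0,1,2,3$ of $\Delta_j$ to $\infty,0,1,z_j$. Set
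\[
(\zeta,\zeta',\zeta'')=\Big(\frac1z,\ \frac1{1-z},\ \frac1{z(z-1)}\Big),\qquad
\bR(t)=\sum_\square\bG^\square(t)\,\diag(\zeta^\square),
\]
and note that $\zeta+\zeta'+\zeta''=0$. A \emph{flattening} consists of vectors
$f,f',f''\in\BZ^N$ with
\be\label{eq.flat}
f+f'+f''=(1,\dots,1)^T,\qquad \sum_\square\bG^\square(1)f^\square=(2,\dots,2)^T .
\ee
Flattenings exist by~\cite{Neu}. A further peripheral condition is imposed
in~\cite{GY}, but we shall not need it. The \emph{twisted 1-loop invariant} is
\be\label{eq.def}
\tau^\CS(\calT,t)=\frac{\det\bR(t)}{\zeta^f},\qquad
\zeta^f=\prod_{j,\square}(\zeta_j^\square)^{f_j^\square}.
\ee
We write $\doteq$ for equality up to a factor $\pm t^k$. The main result is the
following.

\begin{theorem}[{\cite[Thm.~1.5]{GY}}]\label{thm.top}
Up to $\doteq$, the polynomial $\tau^\CS(\calT,t)$ does not depend on the lifts,
the labelings or the flattening. If $\calT$ and $\overline\calT$ support the
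geometric representation and differ by a 2--3 move, then
$\tau^\CS(\calT,t)\doteq\tau^\CS(\overline\calT,t)$.
\end{theorem}

The original proof has four ingredients: a transformation law for the twisted
matrices~\cite[Thm.~1.4]{GY}, a rule for transporting flattenings, an identity
between matrices of rational functions of the shapes, and the independence of the
flattening from~\cite{DG}. None of them is used here. We rewrite~\eqref{eq.def} in
Ptolemy coordinates~\cite{GTZ} and apply the five-term relation~\eqref{eq.five}.

The rewriting, Lemma~\ref{lem.P}, is due to Yoon~\cite[Sec.~3]{Yoon}. We reprove it
in a few lines, without his obstruction cocycle and auxiliary variables.
Garoufalidis and Yoon later proved the invariance of an analogous polynomial for
the 2-dimensional representation, by matrix identities in Ptolemy coordinates, and
remarked that their computation also applies to the Jacobian of the Ptolemy
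equations~\cite[Sec.~3]{GY2}. Determinants of plane vectors appear earlier in
Korepanov's pentagon identities~\cite{Kor}. Our contribution to
Theorem~\ref{thm.top} is the relation~\eqref{eq.five}, which replaces the matrix
computations.

To state the results on covers, put $\lambda$ in normal position in the
triangulated cusp torus. Let the $j$-th entry of the row vector
$\bC_\lambda^\square$ count the arcs of $\lambda$ that cut off a corner with
parameter $z_j^\square$, with sign $+$ for a corner on the left and $-$ for one on
the right. Replace the last row of $\bR(1)$ by
$\bR_\lambda=\sum_\square\bC^\square_\lambda\diag(\zeta^\square)$. The determinant
of the result, divided by $2\zeta^f$, is the 1-loop invariant
$\tau^\CS_\lambda(\calT)$ of~\cite{DG}, which is defined up to sign.

\begin{theorem}[{\cite[Thms.~1.6 and~1.7]{GY}}]\label{thm.cover}
\textup{(a)} For all $n\ge1$,
\[
\tau^\CS(\calT^{(n)},t^n)\doteq\prod_{\omega^n=1}\tau^\CS(\calT,\omega t).
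\]

\textup{(b)} We have $\tau^\CS(\calT,1)=0$ and
$\frac{d}{dt}\big|_{t=1}\tau^\CS(\calT,t)=\pm\tau^\CS_\lambda(\calT)$.
\end{theorem}

Thus $\tau^\CS(\calT,t)$ determines $\tau^\CS_\lambda(\calT^{(n)})$ for every $n$.

\subsection{The twisted torsion}

Topological invariance is deduced in~\cite{GY} from Theorem~\ref{thm.top} and a
connectivity result for triangulations~\cite[Prop.~1.7]{DG}. That result can also
be avoided. Let $\tau(M,t)$ be the adjoint twisted Alexander polynomial~\cite{DFJ},
which depends only on $M$ and $\alpha$.

\begin{theorem}\label{thm.tor}
If $\calT$ supports the geometric representation, then
$\tau^\CS(\calT,t)\doteq\tau(M,t)$.
\end{theorem}

This was conjectured in~\cite{GY}, and proved for once-punctured torus bundles
in~\cite{Yoon} and for layered triangulations of fibered manifolds in~\cite{DGY}.
Siejakowski~\cite{Sie} related the linearized gluing equations to torsion, and Ming
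and Wu~\cite{MW} recently proved the untwisted conjecture of~\cite{DG}. The key
device in Section~\ref{sec.tor}, a chain map between the complexes of $M$ and of
its cusp, is a dual form of their evaluation map. The twist makes the cusp complex
acyclic, so we need neither homology bases nor a deformation of $\rho$. The proofs
of Theorems~\ref{thm.NZ}--\ref{thm.cover} are independent of that section.

\section{Proofs: twisted NZ matrices}\label{sec.NZ}

Let $\calE$ be the complex vector space whose basis is the set of unoriented edges
of $\ti\calT$. If $t$ acts as $\mu^{-1}$, then $\calE$ is a free
$\BC[t^{\pm1}]$-module with basis $\ti e_1,\dots,\ti e_N$. For a tetrahedron
$\Delta$ of $\ti\calT$, let $g^\square(\Delta)\in\calE$ be the sum of its two edges
with parameter $z^\square$. The edge $\ti e_i$ occurs in $\mu^k\ti\Delta_j$ exactly
as $t^k\ti e_i$ occurs in $\ti\Delta_j$, so
\be\label{eq.col}
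\text{the $j$-th column of $\bG^\square(t)$ is $g^\square(\ti\Delta_j)$.}
\ee

\begin{proof}[Proof of Theorem~\ref{thm.NZ}]
(a) Put $a=g-g'$ and $b=g''-g'$, and write $x_e$ for the coefficient of an edge $e$
in $x\in\calE$. For $e=\ti e_i$, consider the finite sum
\[
\sum_{\Delta\in\ti\calT}\big(a(\Delta)_e\,b(\Delta)-b(\Delta)_e\,a(\Delta)\big)
\in\calE .
\]
Its coefficient at $\mu^k\ti e_l$ is the coefficient of $t^k$ in the $(i,l)$ entry
of $\bA(t)\bB(1/t)^T-\bB(t)\bA(1/t)^T$. We show that the sum is zero.

An occurrence of $e$ in $\Delta$ with parameter $z$, $z'$ or $z''$ contributes
$g''-g'$, $g-g''$ or $g'-g$, respectively. So in any positive labeling in which the
occurrence is $[01]$, it contributes $[03]+[12]-[02]-[13]$. The tetrahedra around
$e=[pq]$ are positively labeled as $[p\,q\,r_m\,r_{m+1}]$, with $m$ running
cyclically. The $m$-th contributes $y_{m+1}-y_m$, where $y_m=[pr_m]-[qr_m]$, and the
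sum telescopes.

(b) Index the edges and tetrahedra of $\calT^{(n)}$ by $\mu^a\ti e_i$ and
$\mu^b\ti\Delta_j$ with $0\le a,b<n$. The $(a,b)$ block counts the occurrences of
$\mu^a\ti e_i$ in all $\mu^{b+nk}\ti\Delta_j$, so it is $\sum_k\bX_{b-a+nk}$.
\end{proof}

\section{Proofs: twisted 1-loop invariant}\label{sec.loop}

The stabilizer of an ideal vertex of the universal cover is parabolic, so it fixes
a nonzero vector of $\BC^2$ up to sign. Translating one such vector, we attach to
every ideal vertex $p$ a vector $v_p$ that represents its position in $\BC P^1$,
with $\rho(\gamma)v_p=\pm v_{\gamma p}$. These vectors do not depend on $\calT$. Put
\[
c_{pq}=\det(v_p,v_q).
\]
If $[pq]$ is an edge over $e_i$, then $c_{pq}$ is nonzero and, up to sign, depends
only on $i$. We call it $c_i$. For a tetrahedron $\Delta=[0123]$ of the universal
cover, define
\be\label{eq.P}
P(\Delta)=c_{01}c_{23}\big([01]+[23]\big)+c_{02}c_{31}\big([02]+[13]\big)
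+c_{03}c_{12}\big([03]+[12]\big)\in\calE,
\ee
where each edge stands for its image in $\ti\calT$. The coefficient of $[pq]$ is
$c_{pq}c_{rs}$ with $(p,q,r,s)$ an even permutation, so $P$ is alternating in the
four vertices. For a tetrahedron $\Delta_j$ of $\calT$, any lift and any labeling
give the same $P(\Delta_j)$ up to $\pm t^k$. Determinants of elements of $\calE$ are
taken in the basis $\ti e_i$.

\begin{lemma}[Yoon]\label{lem.P}
We have
\[
\tau^\CS(\calT,t)\doteq
\frac{\det\big(P(\Delta_1),\dots,P(\Delta_N)\big)}{(c_1\cdots c_N)^2}.
\]
\end{lemma}

\begin{proof}
Let $w,w',w''$ be the three coefficients in~\eqref{eq.P}. Their ratios depend only
on the cross-ratio of the four vertices. The vectors $(1,0),(0,1),(1,1),(z,1)$ give
\[
(w:w':w'')=(1-z:z:-1)=(\zeta:\zeta':\zeta'').
\]
Hence $\zeta_j^\square=\kappa_jw_j^\square$ for some $\kappa_j\neq0$, and
by~\eqref{eq.col} the $j$-th column of $\bR(t)$ is $\kappa_jP(\Delta_j)$. Since
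$w_j^\square=\pm\prod_ic_i^{\bG^\square(1)_{ij}}$, the two
equations~\eqref{eq.flat} give $\zeta^f=\pm\prod_j\kappa_j\prod_ic_i^2$. The
$\kappa_j$ cancel in~\eqref{eq.def}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.top}]
The first assertion follows from Lemma~\ref{lem.P}. For the second, lift the
bipyramid of the move to the universal cover and call its vertices $0,\dots,4$,
with apexes $0$ and $4$. Let $P_k$ be the vector~\eqref{eq.P} of the tetrahedron
that omits $k$, with the other vertices in increasing order. The move replaces
$P_0,P_4$ by $P_1,P_2,P_3$ and adds one basis element $[04]$ to $\calE$. We claim
that
\be\label{eq.five}
\sum_{k=0}^4(-1)^k\,v_k\otimes P_k=0 .
\ee
Treat the ten edges as independent symbols. The sum is alternating in the five
vertices, so it suffices to look at the coefficient of $[01]$. This is
$c_{01}(c_{34}v_2-c_{24}v_3+c_{23}v_4)$, which vanishes by Cramer's rule.

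Modulo $P_3$, the relation says that
$v_0\otimes P_0+v_4\otimes P_4\equiv v_1\otimes P_1-v_2\otimes P_2$. Each side is a
pair of columns, one for each coordinate of $\BC^2$. Complete this pair to a square
matrix with $P_3$ and the $N-2$ columns of the untouched tetrahedra, shown as dots.
Taking determinants gives
\[
c_{04}\det(P_0,P_4,P_3,\dots)=-c_{12}\det(P_1,P_2,P_3,\dots).
\]
On the left, the new edge $[04]$ appears only in $P_3$, with coefficient
$c_{04}c_{12}$. Expanding along its row and canceling $c_{12}$, we get
\[
\det(P_1,P_2,P_3,\dots)=\pm c_{04}^2\det(P_0,P_4,\dots).
\]
The denominator in Lemma~\ref{lem.P} also gains the factor $c_{04}^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.cover}]
(a) Passing to $\calT^{(n)}$ leaves $\ti\calT$ unchanged and restricts the scalars
to $\BC[t^{\pm n}]$. In the bases $t^a\ti e_i$ and $t^a\ti\Delta_j$ with
$0\le a<n$, the numerator of $\tau^\CS(\calT^{(n)},t^n)$ is therefore the
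determinant of the block matrix $\bR(T)$, where $T$ is the matrix of multiplication
by $t$ on $\BC[t^{\pm1}]$ over $\BC[t^{\pm n}]$. The characteristic polynomial of
$T$ is $x^n-t^n$, so over $\BC(t)$ it is diagonalizable with eigenvalues
$\omega t$. Thus $\det\bR(T)=\prod_\omega\det\bR(\omega t)$. The lifted flattening
gives the denominator $(\zeta^f)^n$.

(b) Replace the last row of $\bR(t)$ by the sum $S(t)$ of all rows. Each column of
$\bG^\square(1)$ sums to $2$ and $\zeta+\zeta'+\zeta''=0$, so $S(1)=0$. Hence
$\det\bR(t)$ vanishes at $1$, and its derivative there is the determinant of
$\bR(1)$ with last row replaced by $\dot S(1)$. It remains to show that
$2\dot S(1)\equiv\pm\bR_\lambda$ modulo the rows of $\bR(1)$.

The cusp of $\ti\calT$ is a triangulated cylinder. Call a function $h$ on its
vertices a \emph{height} if $h(\mu^{-1}x)=h(x)+1$. Let $H(h)$ be the row vector
whose $j$-th entry is $\sum h(x)\zeta_j^\square$, summed over the corners of the
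four cusp triangles of $\ti\Delta_j$; here $x$ is the vertex and $z_j^\square$ the
parameter at the corner. The difference of two heights is a function on the ends of
the edges of $\calT$. So, modulo the rows of $\bR(1)$, the vector $H(h)$ does not
depend on $h$. We compute it twice.

If $h=k$ at both ends of $t^k\ti e_i$, then $H(h)=2\dot S(1)$. Alternatively, the
lifts of $\lambda$ cut the cylinder into annuli, and numbering these consecutively
gives a height $h$. It jumps by a fixed $\varepsilon=\pm1$ across each lift, from
right to left. On a triangle, $h$ is then a constant, plus $\varepsilon$ at each
corner cut off on the left of an arc, minus $\varepsilon$ at each corner cut off on
the right, counted once per arc. The constant contributes nothing, since
$\zeta+\zeta'+\zeta''=0$. Hence $H(h)=\varepsilon\bR_\lambda$.
\end{proof}

\section{Proofs: twisted torsion}\label{sec.tor}

Let $C_2\to C_1\to C_0$ be a based complex of Euler characteristic zero whose last
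map has a right inverse $s$. Its torsion is $\det(\partial C_2,sC_0)$, where inside
a determinant a based space stands for its basis.

Let $K=\BC(t)$ and $W=\mathrm{Sym}^2K^2$, with basis $x^2,2xy,y^2$. The spine dual
to $\calT$ has one cell for each tetrahedron, face and edge $\sigma$, of dimension
$0$, $1$ and $2$ respectively; we denote that cell by $\sigma$ too. Let $C$ be the
chain complex of its universal cover, tensored with $W$, modulo
$\gamma\sigma\otimes\rho(\gamma)w=t^{\alpha(\gamma)}\sigma\otimes w$. It is based by
choosing a lift of each cell. Up to $\pm t^k$, torsion does not depend on the
cell structure or on the spine~\cite{Tur}, and the torsion of $C$ is $\tau(M,t)$.
The opposite convention for $t$ gives the same polynomial, by duality~\cite{KL}.

\begin{proof}[Proof of Theorem~\ref{thm.tor}]
Give the cusp torus the cell structure dual to its triangulation. The lifted cells
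are the pairs $(\sigma,p)$ with $p$ a vertex of $\sigma$, and the boundary of
$(\sigma,p)$ is that of $\sigma$ with $p$ appended. Let $D$ be their chain complex
over $K$, modulo $\gamma(\sigma,p)=t^{\alpha(\gamma)}(\sigma,p)$. It is acyclic with
torsion $\doteq1$, because the standard cell structure of the torus has
$\partial\mu=(t-1)\,\mathrm{pt}$, $\partial\lambda=0$, and a 2-cell with boundary
$\pm(t-1)\lambda$. We compare $C$ and $D$ by the chain map
\[
\varphi:D\to C,\qquad \varphi(\sigma,p)=\sigma\otimes v_p^2 .
\]
Write $V(\sigma)$ for the product of the $c_{pq}$ over the edges of $\sigma$. On a
single simplex, $\varphi$ behaves as follows.
\begin{enumerate}
\item For an edge $e=[pq]$, the vectors $v_p^2$, $v_q^2$ and $u=2v_pv_q/c_{pq}$ form
a basis of $W$ of determinant $\pm c_{pq}^2$. Put $u_e=e\otimes u\in C_2$.
\item For a face $F$, the three vectors $v_p^2$ form a basis of determinant
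$\pm V(F)$, by Vandermonde's formula. So $\varphi$ is an isomorphism in degree $1$.
\item For a tetrahedron $\Delta$, the four vectors $v_p^2$ span $W$. By (2) and
Cramer's rule, the relation among them is
\[
k_\Delta=\sum_p\frac{(\Delta,p)}{\prod_{q\ne p}c_{pq}}\in\ker\varphi .
\]
Let $b_\Delta$ be the lift of the basis of $W$ to the span of three of the
$(\Delta,p)$. By (2), the basis $(k_\Delta,b_\Delta)$ has determinant
$\pm1/V(\Delta)$.
\end{enumerate}

We next compute $\partial\varphi^{-1}\partial u_e\in D_0$ by going around $e=[pq]$.
A positively labeled tetrahedron $\Delta=[pqrs]$ contributes the expansion of $u$ in
$v_p^2,v_q^2,v_r^2$ minus its expansion in $v_p^2,v_q^2,v_s^2$. This is a multiple
of $k_\Delta$. Squaring $c_{pq}v_r=c_{rq}v_p+c_{pr}v_q$ shows that its coefficient at
$(\Delta,r)$ is $c_{pq}/(c_{pr}c_{rq})$, whereas that of $k_\Delta$ is
$1/(c_{rp}c_{rq}c_{rs})$. Therefore
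\[
\partial\varphi^{-1}\partial u_e=-\sum_{\Delta=[pqrs]}c_{pq}c_{rs}\,k_\Delta .
\]
Each summand is independent of the signs of the $v_p$. Comparing with~\eqref{eq.P},
we see that the coefficient of $k_{\Delta_j}$ in
$\partial\varphi^{-1}\partial u_{e_i}$ is minus the $(i,j)$ entry of the matrix
$\mathbf P=(P(\Delta_1),\dots,P(\Delta_N))$.

Let $\mathbf u$, $\mathbf k$, $\mathbf b$ list the $u_{e_i}$, $k_{\Delta_j}$,
$b_{\Delta_j}$, and let $s$ be a right inverse of $\partial:D_1\to D_0$. Then
$\partial\varphi s\mathbf b$ is the basis of $C_0$, and
\begin{align*}
(c_1\cdots c_N)^2\,\tau(M,t)
&\doteq\det(\partial\varphi D_2,\ \partial\mathbf u,\ \varphi s\mathbf b)
&&\text{by (1)}\\
&\doteq\textstyle\prod_FV(F)\cdot
\det(\partial D_2,\ \varphi^{-1}\partial\mathbf u,\ s\mathbf b)
&&\text{by (2)}\\
&\doteq\textstyle\prod_FV(F)\cdot\det\mathbf P\cdot
\det(\partial D_2,\ s\mathbf k,\ s\mathbf b)\\
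&\doteq\textstyle\prod_FV(F)\cdot\det\mathbf P\cdot\prod_\Delta V(\Delta)^{-1}
&&\text{by (3).}
\end{align*}
The third line uses that every $x\in D_1$ is congruent to $s\partial x$ modulo
$\partial D_2$, and the fourth uses that $D$ has torsion $\doteq1$. Finally,
$\prod_FV(F)=\pm\prod_\Delta V(\Delta)$, because as many faces as tetrahedra are
arranged around each edge. Lemma~\ref{lem.P} completes the proof.
\end{proof}

\section{An example: the knot $4_1$}

For the two-tetrahedron triangulation, the data of~\cite[Sec.~3.1]{GY} read
\begin{align*}
(g,g',g'')(\ti\Delta_1)&=(2t\,\ti e_1,\ \ t^2\ti e_1+t\,\ti e_2,\ \ 2t^2\ti e_2),\\
(g,g',g'')(\ti\Delta_2)&=(2t\,\ti e_1,\ \ \ti e_1+t^2\ti e_2,\ \ 2t\,\ti e_2).
\end{align*}
Both shapes equal $e^{\pi\sqrt{-1}/3}$. Rescale the $v_p$ by a common factor so that
$c_1c_2=\pm1$. Then $(w,w',w'')=\pm(\xi^{-1},1,\xi)$ in both tetrahedra, where
$\xi=e^{2\pi\sqrt{-1}/3}$, and Lemma~\ref{lem.P} gives
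\[
\tau^\CS(\calT,t)\doteq\det\begin{pmatrix}
2\xi^{-1}t+t^2 & 2\xi^{-1}t+1\\
t+2\xi t^2 & t^2+2\xi t
\end{pmatrix}=t(t-1)(t^2-5t+1).
\]
This agrees with~\cite[Sec.~5.1]{GY}, and no flattening had to be found.

\end{document}
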